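\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\w}{{\bf w}}
\newcommand{\st}{{\tt d}}
\newcommand{\di}{{\rm d}}
\newcommand{\sd}{{\mathfrak s}}
\newcommand{\W}[1]{{:\!#1\!\!:}}
\newcommand{\dv}[2]{\langle #1,#2\rangle}

\begin{document}

\baselineskip=20pt

\begin{center}
{\Large ON THE ASYMPTOTIC COMMUTATIVITY\\ OF WICK POWER SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
{\large Abstract}
\end{center}

\bigskip
A short proof is given of the theorem of Smirnov and Soloviev that
Wick power series of a generalized free field define asymptotically
commuting fields on entire test functions, and relatively local
fields in the hyperfunction case. The test function is cut off
smoothly outside the light cone, and the two orderings in the
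commutator are estimated separately by one integration by parts,
without leaving the primitive tube. The same estimate gives the
convergence of the series and covers both classes of test functions.

\section{Introduction}

Let $\phi$ be a neutral scalar generalized free field. Its Wick
polynomials commute at spacelike separations, but an infinite sum
\begin{equation}
\sum_{k=0}^{\infty} d_k\W{\phi^k}(x)
\label{series}
\end{equation}
may exist only on analytic test functions, and locality then has to
be reformulated. The convergence of such sums for a massive free
field was studied by Rieckers~\cite{R}. Substitutes for locality
include the essential locality of B\"ummerstede and
L\"ucke~\cite{BL}, the hyperfunction locality of Nagamachi and
Mugibayashi~\cite{NM}, and asymptotic commutativity, on which
Soloviev~\cite{S} based a nonlocal extension of the Borchers classes.
Building on their convergence criterion~\cite{SS1}, Smirnov and
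Soloviev~\cite[Theorem~2]{SS} established the last two properties
for the sums~(\ref{series}), in any space-time dimension and with no
mass gap assumed. We give a simpler proof of their theorem in its
full generality.

The proof in~\cite{SS}, the only one known to us in this generality,
deforms one ordering of the commutator into the other. The two-point
function is continued by complex Lorentz transformations, the two
orderings are identified as boundary values of one function, and
their difference is converted by the Stokes theorem into a volume
integral and an integral over a hyperboloid, each of which is then
estimated. Our observation is that the two orderings need not be
connected at all. The commutator of two Wick monomials is an ordinary
distribution supported by the light cone, so it does not notice a
smooth cutoff made at a distance $\tau$ from the cone. After the
cutoff, \emph{each ordering by itself} obeys the estimate that gives
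the convergence of the series (Lemma~2). This removes the extended
tube, the permutation formula, and the surface integrals, and makes
the independence of $\tau$ automatic. Moreover, our majorant of the
multiple Wick series is a product of simple series. It replaces the
combinatorial estimate that \cite{SS} takes from~\cite{SS1}, and no
properties of Montel or barrelled spaces are needed.

From~\cite{SS1,SS} we keep the idea of shifting the time variables
into the complex domain by an amount chosen separately for each term,
and that of differentiating with respect to the shift. The bound in
Lemma~1 and the duality inequality in Lemma~3 also occur
in~\cite{SS}; both receive shorter proofs here. That the two-point
function depends only on $z^2$ is classical~\cite{HW}, and
integration by parts against a nonanalytic test function is a
standard way of treating boundary values~\cite[Sec.~3.1]{H}. No
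result of~\cite{SS1,SS} is assumed. From field theory we use only the
Wick theorem for the monomials $\W{\phi^k}$, which are tempered
fields.

\section{Bounds on the two-point function}

Let $\V=\V_+\cup\V_-$ be the open light cone in $\R^\st$, $\st\geq2$,
and let $e_0=(1,0,\ldots,0)$. Products and squares of vectors are
Lorentzian, $|\cdot|$ is the uniform norm, and $\delta_U(x)$ is the
distance from $x$ to $U$. The two-point function $w$ of $\phi$ has as
its Fourier transform a nonzero, positive, tempered, Lorentz
invariant measure $\hat w$ on $\bar\V_+$, see~\cite{BLOT}. Put
$$
\w(z)=(2\pi)^{-\st}\!\int e^{-ipz}\hat w(p)\,\di p,\qquad
u(\sigma)=(2\pi)^{-\st}\!\int e^{-\sigma p^0}\hat w(p)\,\di p .
$$
These functions are analytic for $z\in\R^\st+i\V_-$ and
${\rm Re}\,\sigma>0$, and $|u(\sigma)|\leq u({\rm Re}\,\sigma)$. On
the positive half-axis $u$ is positive and nonincreasing, and $\ln u$
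is convex by H\"older's inequality.

{\bf Lemma 1.} {\it In $\R^\st+i\V_-$ we have
$\w(z)=u(\sqrt{-z^2})$, with the principal branch of the root. For
$t,\tau>0$ and real $x$,
\begin{equation}
|\w(x-ite_0)|\leq u(\tau)\qquad\text{if}\quad t\geq\tau\quad
\text{or}\quad x^2\leq-\tau^2 .
\label{two}
\end{equation}}

{\bf Proof.} Let $z=x+iy$, $y\in\V_-$. If $-z^2=y^2-x^2-2ixy$ is
real, then $x$ is orthogonal to a timelike vector, so $x^2\leq0$ and
$-z^2>0$. Hence $u(\sqrt{-z^2})$ is analytic in the tube. It agrees
with $\w(z)$ for $x=0$ by real Lorentz invariance, and therefore
everywhere. Now let $z=x-ite_0$. The integral defining $\w$ gives
$|\w(z)|\leq u(t)$, which settles the case $t\geq\tau$. If
$x^2\leq-\tau^2$, then $({\rm Re}\sqrt{-z^2})^2\geq{\rm Re}(-z^2)
=t^2-x^2\geq\tau^2$, and (\ref{two}) follows again. \hfill$\square$

\section{Wightman functions with a smooth cutoff}

For $\kappa=(k_1,\ldots,k_n)$, write $|\kappa|=\sum k_l$,
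$\kappa!=\prod k_l!$, and
$$
M_\kappa(x)=\dv{\Psi_0}{\W{\phi^{k_1}}(x_1)\cdots
\W{\phi^{k_n}}(x_n)\Psi_0},
$$
where $\Psi_0$ is the vacuum. By the Wick theorem, $M_\kappa=0$ for
odd $|\kappa|$. For even $|\kappa|$ it is a sum over pairings, whose
number is at most
\begin{equation}
(|\kappa|-1)!!\leq\sqrt{|\kappa|!}\leq\sqrt{n^{|\kappa|}\kappa!}.
\label{count}
\end{equation}
Each term $W$ is the boundary value, in the sense of tempered
distributions, of a product ${\bf W}(z)$ of $|\kappa|/2$ factors
$\w(z_l-z_m)$ with $l<m$.

Fix $j<n$, and let $T_\kappa$ be obtained from $M_\kappa$ by
replacing the product of the $j$th and $(j+1)$th monomials with their
commutator. The Wick monomials are relatively local:
\begin{equation}
{\rm supp}\,T_\kappa\subset\{x\in\R^{n\st}\,|\,x_j-x_{j+1}\in\bar\V\}.
\label{local}
\end{equation}
Indeed, corresponding pairings in the two orderings differ only in
containing $w(\xi)$ or $w(-\xi)$, where $\xi=x_j-x_{j+1}$. For
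spacelike $\xi$, both equal the smooth function $u(\sqrt{-\xi^2})$ by
Lemma~1.

Mollifying the characteristic function of $\{\delta_\V\leq2\}$, we
obtain an even smooth function $\chi\colon\R^\st\to[0,1]$, with all
derivatives bounded, which is $1$ for $\delta_\V\leq1$ and $0$ for
$\delta_\V\geq3$. Our cutoff is
$$
\theta_\tau(x)=\chi\bigl((x_j-x_{j+1})/\tau\bigr),\qquad\tau>0.
$$
If $\delta_\V(\xi)\geq\tau$, then the Euclidean length of the spatial
part of $\xi$ is at least $|\xi^0|+\tau$. Consequently,
\begin{equation}
(x_j-x_{j+1})^2\leq-\tau^2\quad\text{wherever}\quad
\nabla\theta_\tau(x)\ne0.
\label{grad}
\end{equation}

{\bf Lemma 2.} {\it Let $\tau>0$, let $\theta$ be either $1$ or
$\theta_\tau$, and put
$Z=\{x+iy\,|\,x\in{\rm supp}\,\theta,\ |y|\leq n\tau\}$. Suppose that
$F$ is analytic in an $\epsilon$-neighbourhood of $Z$ and decreases
there faster than any power of $1/|x|$. Then $\theta F$, extended by
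zero, is a Schwartz function, and
\begin{equation}
|M_\kappa(\theta F)|\leq C_n\sqrt{n^{|\kappa|}\kappa!}\;
u(\tau)^{|\kappa|/2}\,\sup_Z\,(1+|x|)^N|F(x+iy)|,
\label{key}
\end{equation}
where $N=n\st+1$ and $C_n$ does not depend on $\kappa$, $\tau$, or
$F$.}

{\bf Proof.} By Cauchy's inequalities, all derivatives of $F$
decrease rapidly on $Z$. Thus $\theta F(\cdot+iy)$ is a Schwartz
function depending continuously on $y$ for $|y|\leq n\tau$. Take one
pairing $W$. On the convex set $-n\tau<t_1<\ldots<t_n<n\tau$, define
$$
G(x,t)=({\bf W}F)(x_1+it_1e_0,\ldots,x_n+it_ne_0),\qquad
J(t)=\int\theta(x)\,G(x,t)\,\di x .
$$
Then $J(t)\to W(\theta F)$ as $t\to0$ along a ray. The factors of
${\bf W}$ and their derivatives are bounded in $x$, locally uniformly
in $t$. We may therefore differentiate under the integral sign, use
$\partial G/\partial t_l=i\,\partial G/\partial x_l^0$, and integrate
by parts:
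\begin{equation}
\frac{\partial J}{\partial t_l}=
-i\int\frac{\partial\theta}{\partial x^0_l}\,G(x,t)\,\di x .
\label{parts}
\end{equation}
Let $A$ be the product of $u(\tau)^{|\kappa|/2}$, the supremum
in~(\ref{key}), and $\int(1+|x|)^{-N}\di x$. When all the gaps
$t_{l+1}-t_l$ equal $\tau$, the first case of~(\ref{two}) gives
$|J|\leq A$. If $\theta=1$, then $J$ is constant, so
$|W(F)|\leq A$.

Let $\theta=\theta_\tau$. By~(\ref{parts}),
$\partial J/\partial t_j=-\partial J/\partial t_{j+1}$ and the other
derivatives vanish. Hence $J$ is a function $J(\lambda)$ of the one
gap $\lambda=t_{j+1}-t_j$. To estimate $J'(\lambda)$ for
$0<\lambda\leq\tau$, use~(\ref{parts}) with $l=j+1$, $t_1=0$, and all
the other gaps equal to $\tau$. Where the integrand is nonzero, every
factor of ${\bf W}$ has modulus at most $u(\tau)$. For
$\w(z_j-z_{j+1})$ this follows from~(\ref{grad}) and the second case
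of~(\ref{two}), and for the remaining factors from the first case.
Thus $|J'(\lambda)|\leq\tau^{-1}A\sup|\partial_0\chi|$, and
$$
|W(\theta_\tau F)|=\Bigl|J(\tau)-\int_0^\tau J'(\lambda)\,\di\lambda
\Bigr|\leq(1+\sup|\partial_0\chi|)\,A .
$$
Summing over the pairings and using~(\ref{count}), we
obtain~(\ref{key}). \hfill$\square$

\section{Analytic test functions and generalized locality}

We recall the setting of~\cite{SS} in a notation common to its two
cases. To an open cone $U$ and a number $B>0$ one assigns a space
$E^B(U)$ of functions for which the following norms are finite for
all $N=0,1,\ldots$

(a) \emph{Gelfand--Shilov--Gurevich spaces.} A finite, convex,
nondecreasing, unbounded function $\beta$ on $[0,\infty)$ is given.
Subtracting a constant, we assume $\beta(0)=0$. The elements of
$E^B(U)$ are entire, and
$$
\|f\|_{U,N,B}=\sup_{x,y}\,(1+|x|)^N|f(x+iy)|\,
e^{-\beta(B|y|)-\beta(B\delta_U(x))}.
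$$

(b) \emph{The space $S^1$.} The elements of $E^B(U)$ are analytic in
the complex $1/B$-neighbourhood of $U$, and $\|f\|_{U,N,B}$ is the
supremum of $(1+|x|)^N|f|$ over that neighbourhood. In this case we
put $\beta(\tau)=0$ for $\tau<1$ and $\beta(\tau)=+\infty$ for
$\tau\geq1$.

Let $E(U)$ be the inductive limit of the spaces $E^B(U)$ as
$B\to\infty$. It is written ${\cal E}^\beta(U)$ or $S^1(U)$
in~\cite{SS}. The test function space $E(\R^\st)$ is also denoted by
$S^b$, where the indicator function is
$$
b(s)=\sup_{\tau>0}e^{s\tau-\beta(\tau)},\qquad s\geq0 .
$$
In case (b) this gives $b(s)=e^s$. Finally, let
$V=\{(x,x')\in\R^{2\st}\,|\,x-x'\in\V\}$.

{\bf Definition.} Suppose that, for all $\Phi,\Psi$ in the common
domain of two fields $\varphi,\varphi'$ over $E(\R^\st)$, the
functional $\dv{\Phi}{[\varphi(x),\varphi'(x')]\Psi}$ extends
continuously to $E(U)$ for every open cone
$U\supset\bar V\setminus\{0\}$. Then the fields are called
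\emph{asymptotically commuting} in case (a), and \emph{relatively
local in the sense of hyperfunction theory} in case (b).

Restriction maps $E(U)$ continuously into $E(V)$ for each such $U$,
so an extension to $E(V)$ suffices.

In both cases $\beta(\tau)+\beta(\tau')\leq\beta(\tau+\tau')$ by
convexity. If $\beta(B\rho)<\infty$, then every $f\in E^B(U)$ is
analytic for $\delta_U(x)+|y|<\rho$, and in that region
\begin{equation}
(1+|x|)^N|f(x+iy)|\leq\|f\|_{U,N,B}\,e^{\beta(B\rho)}.
\label{test}
\end{equation}
From now on the two cases need not be distinguished.

\section{Conditions on the coefficients and convergence}

Let $F$ be a function of $x_1,\ldots,x_n$ which is a tensor product
of elements of $E^B(\R^\st)$ or $E^B(\R^{2\st})$. When
$\theta=\theta_\tau$, we also allow the variables $(x_j,x_{j+1})$ to
carry a factor from $E^B(V)$. Let $\|F\|$ be the product of the norms
of the factors with indices $N,B$, and put $B'=n(n+4)B$. Since
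$\delta_V(x_j,x_{j+1})\leq3\tau$ on ${\rm supp}\,\theta_\tau$, we can
apply~(\ref{test}) with $\rho=(n+4)\tau$ to each factor. Whenever
$\beta(B'\tau)<\infty$, the hypotheses of Lemma~2 are thus satisfied,
and
\begin{equation}
|M_\kappa(\theta F)|\leq C_n\|F\|\sqrt{n^{|\kappa|}\kappa!}\;
u(\tau)^{|\kappa|/2}e^{\beta(B'\tau)}.
\label{basic}
\end{equation}
The infimum of this bound over $\tau$ is majorized by a product. With
the notation
$$
a_k(B)=\sqrt{k!}\,\inf_{\tau>0}u(\tau)^{k/2}e^{\beta(B\tau)}<\infty,
$$
we have
\begin{equation}
\sqrt{n^{|\kappa|}\kappa!}\;\inf_{\tau>0}u(\tau)^{|\kappa|/2}
e^{\beta(B'\tau)}\leq\prod_{l=1}^n n^{k_l/2}a_{k_l}(B').
\label{factor}
\end{equation}
Indeed, given $\tau_1,\ldots,\tau_n$, take $\tau=\max\tau_l$. Then
$u(\tau)\leq u(\tau_l)$ for all $l$, and
$\beta(B'\tau)\leq\sum_l\beta(B'\tau_l)$.

Accordingly, we call a series~(\ref{series}) with complex
coefficients \emph{admissible} if
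\begin{equation}
\sum_{k=0}^\infty L^k|d_k|\,a_k(B)<\infty\qquad
\text{for all}\quad L,B>0.
\label{adm}
\end{equation}
Admissible series define fields in the usual way. Let
$\sd_1,\ldots,\sd_n$ be such series, with coefficients $d_k^{(l)}$,
put $d_\kappa=\prod_ld^{(l)}_{k_l}$, and let $f_l\in E(\R^\st)$. The
squared norm of each term of
\begin{equation}
\varphi_{\sd_1}(f_1)\cdots\varphi_{\sd_n}(f_n)\Psi_0=
\sum_\kappa d_\kappa\,\W{\phi^{k_1}}(f_1)\cdots
\W{\phi^{k_n}}(f_n)\Psi_0
\label{vec}
\end{equation}
is a $2n$-point function in which every $k_l$ occurs twice. By
(\ref{basic})--(\ref{adm}) with $\theta=1$, the series converges
absolutely and its sum is continuous in each $f_l$. Let $D$ be the
span of $\Psi_0$ and these sums. It is dense, because $\phi$ itself is
admissible and $E(\R^\st)$ is dense in the Schwartz space.
Formula~(\ref{vec}) defines operators on $D$ unambiguously, since
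each has a formal adjoint on $D$, obtained by conjugating the
coefficients and the test function.

The hypotheses imposed in~\cite{SS} on a series $\sd$ of the
form~(\ref{series}) are
\begin{equation}
d_k\geq0,\qquad d_kd_l\leq Ch^{k+l}d_{k+l}
\label{reg}
\end{equation}
with some constants $C,h$, and
\begin{equation}
\sum_{k=0}^\infty L^kk!\,d_{2k}\inf_{\tau>0}u(\tau)^ke^{s\tau}
\leq C_{L,\epsilon}\,b(\epsilon s)\qquad
\text{for all}\quad L,\epsilon>0,\ s\geq0 .
\label{crit}
\end{equation}
A series with coefficients $d'_k$ is \emph{subordinate} to $\sd$ if
$|d_k'|\leq C'd_k$ for some $C'$ and all but finitely many $k$.

{\bf Lemma 3.} {\it If $\sd$ satisfies $(\ref{reg})$ and
$(\ref{crit})$, then every series subordinate to $\sd$ is
admissible.}

{\bf Proof.} It suffices to treat $\sd$ itself. We use the separation
argument behind Fenchel's duality theorem~\cite[Sec.~31]{Ro}. Fix $k$
and $B$, and put $c=\inf_{\tau>0}(k\ln u(\tau)+\beta(2B\tau))$, so
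that $a_k(B)^2\leq k!\,e^c$. Suppose $c>-\infty$. The convex function
$k\ln u(\tau)$ lies above the concave function $c-\beta(2B\tau)$, so
a line separates the region above the first graph from the region
below the second. This line is not vertical, both functions being
finite for small $\tau>0$. Thus, for some real $r$ and $s$,
$$
c-\beta(2B\tau)\leq r-s\tau\leq k\ln u(\tau),\qquad\tau>0,
$$
and $s\geq0$ because $u$ is nonincreasing. These inequalities mean
that
$$
e^c\,b(s/2B)\leq e^r\leq\inf_{\tau>0}u(\tau)^ke^{s\tau}.
$$
In particular, $b(s/2B)$ is finite. Keeping only the $k$th term
of~(\ref{crit}), with $\epsilon=1/(2B)$, and cancelling $b(s/2B)$, we
get $L^kk!\,d_{2k}e^c\leq C_{L,\epsilon}$. This also holds if
$c=-\infty$. By~(\ref{reg}) with $l=k$,
$$
d_k^2\,a_k(B)^2\leq C\,C_{L,\epsilon}\,(h^2/L)^k ,
$$
and (\ref{adm}) follows because $L$ is arbitrary. \hfill$\square$

\section{Asymptotic commutativity of the sums}

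{\bf Theorem} (Smirnov and Soloviev~\cite{SS}). {\it Let $\sd$ be a
Wick power series of a generalized free field satisfying
$(\ref{reg})$ and $(\ref{crit})$. Any two fields defined by series
subordinate to $\sd$ commute asymptotically when $S^b$ is a
Gelfand--Shilov--Gurevich space, and are relatively local in the
sense of hyperfunction theory when $S^b=S^1$.}

{\bf Proof.} We prove this for any two admissible series and all
$\Phi,\Psi\in D$. That is enough: by Lemma~3 the subordinate series
are admissible, so $D$ contains the domain they generate from the
vacuum. We may take $\Phi$ and $\Psi$ of the form~(\ref{vec}). The
matrix element of the commutator is then the functional
\begin{equation}
f\mapsto\sum_\kappa d_\kappa T_\kappa(F),\qquad
F=g_1\otimes\cdots\otimes g_{j-1}\otimes f\otimes g_{j+2}\otimes
\cdots\otimes g_n,
\label{comm}
\end{equation}
on $E(\R^{2\st})$. Here the $g_l\in E(\R^\st)$ are fixed, and
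$d_\kappa=\prod_ld^{(l)}_{k_l}$ is formed from $n$ admissible series.

Now let $f\in E^B(V)$, where $B$ is so large that all $g_l$ lie in
$E^B(\R^\st)$. For any $\tau>0$ with $\beta(B'\tau)<\infty$, set
$$
\tilde T_\kappa(f)=T_\kappa(\theta_\tau F).
$$
By~(\ref{local}), every $\theta_\tau$ equals $1$ in a neighbourhood
of the support of the tempered distribution $T_\kappa$. Hence
$\tilde T_\kappa(f)$ depends neither on $\tau$ nor on $B$, and equals
$T_\kappa(F)$ if $f\in E(\R^{2\st})$.

Apply~(\ref{basic}) to each of the two orderings in $T_\kappa$. They
have the same bound, because interchanging $x_j$ and $x_{j+1}$
preserves $\theta_\tau$, $V$, and the norms. Taking the infimum over
$\tau$ for each $\kappa$ and using~(\ref{factor}), we find
\begin{equation}
\sum_\kappa|d_\kappa\tilde T_\kappa(f)|\leq
2C_n\|F\|\prod_{l=1}^n\,\sum_{k=0}^\infty n^{k/2}|d_k^{(l)}|\,a_k(B').
\label{final}
\end{equation}
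By~(\ref{adm}), the right-hand side is a finite constant times
$\|f\|_{V,N,B}$. Thus $\sum_\kappa d_\kappa\tilde T_\kappa$ is
continuous on $E^B(V)$ for all large $B$, and hence on $E(V)$. It
extends~(\ref{comm}), which proves both assertions. \hfill$\square$

\section{Concluding remarks}

The proof uses slightly less than the theorem assumes.
Condition~(\ref{reg}) is needed only for $l=k$, and only to pass
from~(\ref{crit}) to~(\ref{adm}). Admissibility can be checked for
each series on its own, with no common majorant and no regularity of
the coefficients. All admissible series therefore define, on the one
domain $D$, a family of fields satisfying the generalized locality
condition, and (\ref{final}) bounds their commutators explicitly in
the norms attached to the light cone itself.

\begin{thebibliography}{99}

\bibitem{R} A.~Rieckers, Int. J. Theor. Phys. {\bf 4} (1971) 55.

\bibitem{BL} J.~B\"ummerstede and W.~L\"ucke, {\it Haag--Ruelle--Hepp
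scattering formalism for essentially local non-localizable fields},
Commun. Math. Phys. {\bf 37} (1974) 121--140.

\bibitem{NM} S.~Nagamachi and N.~Mugibayashi, {\it Hyperfunction
quantum field theory}, Commun. Math. Phys. {\bf 46} (1976) 119--134.

\bibitem{S} M.~A.~Soloviev, {\it Nonlocal extension of the Borchers
classes of quantum fields}, arXiv:math-ph/0112053.

\bibitem{SS1} A.~G.~Smirnov and M.~A.~Soloviev, {\it Test function
space for Wick power series}, Theor. Math. Phys. {\bf 123} (2000)
709; arXiv:math-ph/0010001.

\bibitem{SS} A.~G.~Smirnov and M.~A.~Soloviev, {\it Wick power series
converging to nonlocal fields}, Theor. Math. Phys. {\bf 127} (2001)
632--645; arXiv:math-ph/0104007.

\bibitem{HW} D.~Hall and A.~S.~Wightman, {\it A theorem on invariant
analytic functions with applications to relativistic quantum field
theory}, Mat.-Fys. Medd. Danske Vid. Selsk. {\bf 31} (1957), no.~5.

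\bibitem{H} L.~H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, Springer, Berlin, 1983.

\bibitem{BLOT} N.~N.~Bogolubov, A.~A.~Logunov, A.~I.~Oksak, and
I.~T.~Todorov, {\it General Principles of Quantum Field Theory},
Kluwer, Dordrecht, 1990.

\bibitem{Ro} R.~T.~Rockafellar, {\it Convex Analysis}, Princeton
University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
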